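\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title[The normal locus of Schubert varieties]{The normal locus of Schubert varieties\\ in affine flag varieties}
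\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the normal locus of every Schubert variety in every partial affine flag variety of a split reductive group, with no restriction on the Dynkin type or the characteristic. Normality at a point is decided by the fundamental group of a Levi subgroup, which is computed from Demazure products. The proof combines wall crossing for transversal slices, canonical bases and a Levi lemma for pairs of alcoves.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a connected reductive group over an algebraically closed field $k$. By Faltings \cite{Fal} and Pappas--Rapoport \cite{PR}, the Schubert varieties in its partial affine flag varieties are normal unless $\operatorname{char}(k)$ divides $\#\pi_1(G_\der)$. In the excluded case, Haines--Louren\c co--Richarz \cite{HLR} discovered that an almost simple group has only finitely many normal Schubert varieties. They translate normality into a problem about Demazure modules, and they solve it for $\mathrm{PGL}_2$.

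Bieker--Richarz \cite{BR} list the normal varieties among the $L^+G$-orbit closures $\Gr_{G,\le\mu}$ in the affine Grassmannian, and they raise the problem of finding the normal locus. Bieker \cite{Bie} explains the list by a uniform criterion involving a Levi subgroup, and extends it to tamely ramified groups at absolutely special level. At other levels he treats groups of rank one and the Iwahori orbit closures in $\Gr_{\mathrm{PGL}_n}$. In this paper we decide normality for all split groups, at all parahoric levels and at all points.

\subsection{Results}
We may assume that $p=\operatorname{char}(k)>0$. Fix a maximal torus and a Borel subgroup $T\subset B\subset G$. Let $I\subset LG$ be the corresponding Iwahori subgroup and $W=X_*(T)\rtimes W_0$ the Iwahori--Weyl group. For $w\in W$ let $S_w\subset\Fl_G=LG/I$ be the reduced closure of $IwI/I$. It is the union of the $I$-orbits of the points $v\le w$.

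Let $\tilde G$ be the simply connected cover of $G_\der$, with maximal torus $\tilde T$, Iwahori subgroup $\tilde I$, simple roots $a_1,\dots,a_n$ and fundamental weights $\omega_1,\dots,\omega_n$. For $v\le w$ the element $wv^{-1}$ belongs to the affine Weyl group, and we put
\[
\cX_{v,w}=\overline{\tilde I\cdot wv^{-1}\cdot(v\tilde Iv^{-1})}\subset L\tilde G.
\]
If $G=\tilde G$, this is $\overline{IwI}\,v^{-1}$. For $\gamma\in X^*(\tilde T)$ let $\Delta_\gamma\in k[\tilde G]$ be the principal generalized minor \cite{FZ}. It is the diagonal matrix coefficient at $\gamma$ of the Weyl module with extremal weight $\gamma$. Define
\[
d_\gamma(v,w)=\max_{g\in\cX_{v,w}(k)}\bigl(-\operatorname{val}\Delta_{-\gamma}(g)\bigr)\in\Z_{\ge0},\qquad
J(v,w)=\{\,i: d_\gamma(v,w)>0\text{ for all }\gamma\in W_0\omega_i\,\}.
\]
Let $M_{v,w}\subset G$ be the standard Levi subgroup with simple roots $a_i$, $i\in J(v,w)$.

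\begin{theorem}[Sections \ref{s:normality} and \ref{s:criterion}]\label{main}
Let $v\le w$ in $W$. Then $S_w$ is normal at $v$ if and only if
\[
p\nmid\#\pi_1\bigl((M_{v,w})_\der\bigr).
\]
\end{theorem}

Up to translation, the closure of any parahoric orbit in any partial affine flag variety is the image of some $S_w$ under a smooth morphism. So the theorem gives the normal locus of all these varieties. Taking for $v$ the element of length zero below $w$ classifies the normal ones. Ramified groups are not treated here.

The set $J(v,w)$ depends neither on $k$ nor on the isogeny type, and it can be computed inside $W$. Write $*$ for the Demazure product and $t^\nu\in W$ for the class of $\nu(\varpi)$. For $u\in W$ let $\mu(u)$ be the dominant cocharacter with $u\in W_0t^{\mu(u)}W_0$.

\begin{proposition}[Section \ref{s:demazure}]\label{formula}
Let $\sigma\in W_0$ and $1\le i\le n$. Let $\nu$ be any element of the coroot lattice with $\lan a_j,\nu\ran\ge\lan\omega_i,\mu(w*v^{-1})\ran$ for all $j$. Then
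\[
d_{\sigma\omega_i}(v,w)=\bigl\lan\omega_i,\ \mu\bigl(t^{\sigma\nu}*w*(v^{-1}t^{\sigma\nu})\bigr)-2\nu\bigr\ran .
\]
\end{proposition}

Closed formulas for Demazure products are given by Schremmer \cite{Sch}. In the setting of \cite{BR} the theorem reads as follows.

\begin{corollary}[Section \ref{s:demazure}]\label{spherical}
Let $\lambda\le\mu$ be dominant cocharacters, and let $M$ be the standard Levi subgroup given by the simple coroots occurring in $\mu-\lambda$. Then $\Gr_{G,\le\mu}$ is normal along $\Gr_{G,\lambda}$ if and only if $p\nmid\#\pi_1(M_\der)$.
\end{corollary}

For minuscule $\lambda$ this is the split case of Bieker's criterion \cite{Bie}, which is the closest precedent for Theorem \ref{main}. As an example, let $G=\mathrm{PGL}_4$, $p=2$, $\lambda=(2,2,0,0)$ and $\mu=(3,1,1,-1)$. Here $\mu-\lambda=a_1^\vee+a_3^\vee$ is divisible by $2$ in $X_*(T)$, so $\Gr_{G,\le\mu}$ is not normal along $\Gr_{G,\lambda}$. Thus \cite[Corollary 1.3]{BR} needs a correction when the support of $\mu-\lambda$ is disconnected.

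We deduce Theorem \ref{main} from a statement about tangent vectors. For $z=\sum z_ia_i^\vee\in\operatorname{Lie}\tilde T$ put $\supp z=\{i:z_i\ne0\}$. We call $z$ \emph{central} if all roots vanish on it.

\begin{proposition}[Section \ref{s:criterion}]\label{tangent}
If $z$ is central and $\supp z\subset J(v,w)$, then $z\varpi^{-1}$ is tangent to $\cX_{v,w}$ at $1$.
\end{proposition}

This is not formal: by Besson--Hong--Yu \cite{BHY}, bounds on pole orders do not cut out the tangent spaces of Schubert varieties in general. To prove it, we move the alcoves of $1$ and $v$ apart and keep track of the distributions of weight $-\delta$ on the transversal slice. The process can stop only in a few configurations. These are excluded using the invariance of $z\varpi^{-1}$ under conjugation.

\section{Schubert varieties}

\subsection{Definition}
The loop group and the positive loop group are given by $LG(R)=G(R(\!(\varpi)\!))$ and $L^+G(R)=G(R[\![\varpi]\!])$, and $I\subset L^+G$ is the preimage of $B$. Closures carry the reduced structure. Iwahori double cosets are stable under loop rotation, and $u*u'$ indexes the dense double coset in $IuIu'I$. We do not distinguish elements of $W$ from their lifts.

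For the simply connected group $\tilde G$ we use two known facts \cite{Fal,PR}; see also \cite[Theorem 4.1]{FHLR} and \cite{HLR}.
\begin{enumerate}
\item[(S1)] Schubert varieties are normal and are Frobenius split compatibly with their Schubert subvarieties. In particular, their scheme-theoretic intersections are reduced.
\item[(S2)] They are the fibers of flat Schubert schemes over $\Z$.
\end{enumerate}

\subsection{Normality}\label{s:normality}
The next lemma is the pointwise form of the criterion in \cite[Section 2]{HLR}. Let $\mathfrak z$ be the kernel of $\operatorname{Lie}\tilde T\to\operatorname{Lie}T$. Its elements are central.

\begin{lemma}\label{kernel}
The variety $S_w$ fails to be normal at $v$ if and only if $z\varpi^{-m}$ is tangent to $\cX_{v,w}$ at $1$ for some $0\ne z\in\mathfrak z$ and some $m\ge1$.
\end{lemma}
\begin{proof}
The map $\cX_{v,w}/v\tilde Iv^{-1}\to S_w$, $g\mapsto gvI$, is finite, birational and bijective, with normal source \cite[Sections 1 and 2]{HLR}. So $S_w$ is normal at $v$ exactly when this map is injective on the tangent space at the base point. The corresponding map for the ambient flag varieties is an isomorphism on each affine root line, so its kernel is $\bigoplus_{m\ge1}\mathfrak z\varpi^{-m}$. The tangent space of the Schubert variety is graded by loop rotation, and the lemma follows.
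\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{tangent}]
Suppose that $z\varpi^{-m}$ is tangent to $\cX_{v,w}$, with $z$ central and $m\ge1$. Let $i\notin J(v,w)$ and choose $\gamma\in W_0\omega_i$ with $d_\gamma(v,w)=0$. The coefficient of $\varpi^{-m}$ in $\Delta_{-\gamma}$ vanishes on $\cX_{v,w}$. Differentiating gives $\gamma(z)=0$. As $\gamma-\omega_i$ lies in the root lattice, we get $z_i=0$.

Together with Lemma \ref{kernel} and Proposition \ref{tangent}, this shows that $S_w$ is normal at $v$ if and only if no non-zero element of $\mathfrak z$ is supported in $J=J(v,w)$. Put $Q_J^\vee=\bigoplus_{i\in J}\Z a_i^\vee$. The condition says that $Q_J^\vee\otimes k\to X_*(T)\otimes k$ is injective, that is, that $X_*(T)/Q_J^\vee$ has no $p$-torsion. The torsion subgroup of this quotient is $\pi_1((M_{v,w})_\der)$.
\end{proof}

\subsection{Demazure products}\label{s:demazure}
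Let $V$ be the Weyl module of $\tilde G$ with lowest weight $-\omega_i$, equipped with a basis of weight vectors. For $u$ in the affine Weyl group, the largest pole order of a matrix entry on $\overline{\tilde Iu\tilde I}$ is $\lan\omega_i,\mu(u)\ran$.

\begin{proof}[Proof of Proposition \ref{formula}]
Put $\gamma=\sigma\omega_i$ and $c=\lan\omega_i,\mu(w*v^{-1})\ran$. All entries of $g\in\cX_{v,w}(k)$ have pole order at most $c$. Replacing $g$ by $t^{\sigma\nu}gt^{\sigma\nu}$ raises the pole order of $\Delta_{-\gamma}$ by $2\lan\omega_i,\nu\ran$. It raises that of any other entry by at most $2\lan\omega_i,\nu\ran-c$. So the largest pole order on $\tilde It^{\sigma\nu}\cX_{v,w}t^{\sigma\nu}\tilde I$ is $d_\gamma(v,w)+2\lan\omega_i,\nu\ran$. The dense double coset in this set belongs to $t^{\sigma\nu}*w*(v^{-1}t^{\sigma\nu})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{spherical}]
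Let $v=t^\lambda$ and let $w$ be the longest element of $W_0t^\mu W_0$. We regard $\lambda,\mu$ as rational cocharacters of $\tilde T$ and adjoin a root of $\varpi$. Then $\cX_{v,w}$ is the closure of $L^+\tilde G\,\mu(\varpi)\,L^+\tilde G\,\lambda(\varpi)^{-1}$. For $\gamma=\sigma\omega_i$ this gives $d_\gamma(v,w)\le\lan\omega_i,\mu\ran-\lan\gamma,\lambda\ran$, and the element $t^{\sigma\mu-\lambda}$ attains the bound. The minimum over $\gamma$ is $\lan\omega_i,\mu-\lambda\ran$. Hence $M_{v,w}=M$.
\end{proof}

\section{Transversal slices}
Proposition \ref{tangent} only involves $\tilde G$ and is compatible with products. From now on $G$ is simply connected and almost simple. We fix a central element $0\ne z\in\ft=\operatorname{Lie}T$ and put
\[
\xi=z\varpi^{-1}.
\]
This vector is fixed under conjugation by $LG(k)$. The existence of $z$ rules out the types $E_8$, $F_4$ and $G_2$. All tangent vectors and distributions are taken at $1$.

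\subsection{Triples}
An affine root is a function $\eta=\bar\eta+m$ on $\mathscr A=X_*(T)_{\mathbb R}$, where $\bar\eta$ is a root and $m\in\Z$. It has a reflection $s_\eta\in W$, a coroot $\eta^\vee=\bar\eta^\vee$ and a root group $U_\eta=\{x_{\bar\eta}(c\varpi^m)\}$. We write $\delta$ for the constant function $1$. Both $\eta$ and $\delta$ are characters of $T\times\mathbb G_m$, where $\mathbb G_m$ rotates loops.

An alcove $\fa$ determines an Iwahori subgroup $I_\fa$ and an opposite strictly negative loop group $U_\fa^-$. For $\eta>0$ on $\fa$ they contain $U_\eta$ and $U_{-\eta}$, respectively. The \emph{simple roots} of $\fa$ are the affine roots that are positive on $\fa$ and vanish on one of its walls. We write $\ell(\fa,\fb)$ for the number of root hyperplanes separating two alcoves.

\begin{definition}
A \emph{triple} $(\fa,\cX,\fb)$ consists of two alcoves and a closure $\cX=\overline{I_\fa uI_\fb}$, $u\in W$, which contains $1$. It is \emph{polar} if $\Delta_{-\gamma}$ has a pole at some point of $\cX(k)$ for every $\gamma\in\bigcup_iW_0\omega_i$ with $\gamma(z)\ne0$. It is a \emph{counterexample} if it is polar and $\xi$ is not tangent to $\cX$.
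\end{definition}

Every triple is $W$-conjugate to one of the form $(\fa_0,\cX_{v,w},v\fa_0)$, where $I=I_{\fa_0}$. We have to show that there are no counterexamples. Both properties in the definition are preserved by $W$-conjugation. They are also preserved by passing to $(\fb,\cX^{-1},\fa)$, because $\Delta_\gamma(g^{-1})=\Delta_{-\gamma}(g)$. So every statement below has a mirror image, which we use freely. A polar triple stays polar if $\cX$ is enlarged or the alcoves are changed.

For a simple root $\eta$ of $\fb$ let $P_\eta$ be the minimal parahoric generated by $I_\fb$ and $U_{-\eta}$. Then $(\fa,\cX P_\eta,\fb)$ and $(\fa,\cX P_\eta,s_\eta\fb)$ are triples. We call $\eta$ \emph{outer} if it is positive on $\fa$. Simple roots of $\fa$ act on the left in the same way, and are called outer if they are positive on $\fb$.

\begin{lemma}\label{deodhar}
Let $\eta\ne\eta'$ be simple roots of $\fb$. If $\xi$ is tangent to $\cX P_\eta$ and to $\cX P_{\eta'}$, then it is tangent to $\cX$.
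\end{lemma}
\begin{proof}
For simple reflections $s\ne s'$, the relations $u\le w*s$ and $u\le w*s'$ imply $u\le w$, by Deodhar's criterion \cite[Theorem 2.6.1]{BB}. So $\cX P_\eta\cap\cX P_{\eta'}=\cX$ as sets, and by (S1) as schemes.
\end{proof}

\subsection{Distributions}
Put $N=U_\fa^-\cap U_\fb^-$. Multiplication identifies $(U_\fb^-\cap I_\fa)\times N$ with $U_\fb^-$, and
\begin{equation}\label{cell}
(U_\fb^-\cap I_\fa)\times N\times I_\fb\longrightarrow LG
\end{equation}
is an open immersion \cite{Fal}, \cite[Section 3]{dCHL}. The preimage of $\cX$ is $(U_\fb^-\cap I_\fa)\times X\times I_\fb$, where $X=\cX\cap N$ is the \emph{transversal slice}. Hence $X$ is an integral affine variety of dimension $\ell(\fa,u\fb)-\ell(\fa,\fb)$. It is stable under $T\times\mathbb G_m$, and a suitable cocharacter of this torus contracts $N$ to $1$.

Let $\Dist(N)$ be the algebra of distributions \cite[I.7]{Jan}, and let $f_\eta^{(m)}$ be the standard basis of $\Dist(U_{-\eta})$. Let $D$ be the part of $\Dist(N)$ of weight $-\delta$, and put $D(\cX)=D\cap\Dist(\cX)$. This is the dual of a weight space of $k[X]$. The vector $\xi$ is tangent to $\cX$ if and only if $\xi\in D(\cX)$.

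\begin{definition}
An affine root $\eta$ is \emph{critical} for $(\fa,\fb)$ if $0<\eta<1$ on $\fa\cup\fb$. A \emph{partition} is a multiset of critical roots with sum $\delta$.
\end{definition}

The critical roots correspond to the zero entries in Shi's sign type \cite{Shi} of the relative position of $\fa$ and $\fb$. If $\eta$ is critical, so is $\delta-\eta$. If affine roots that are positive on $\fa\cup\fb$ add up to $\delta$, then they are all critical. So for any order on the critical roots, the Poincar\'e--Birkhoff--Witt (PBW) theorem shows that $D$ is the direct sum of $\ft\varpi^{-1}$ and of the lines spanned by the ordered monomials $\prod f_\eta^{(m_\eta)}$, one for each partition.

For outer simple roots $\alpha$ of $\fa$ and $\beta$ of $\fb$ we put
\[
{}_\alpha D=D\cap\sum_{m>0}f_\alpha^{(m)}\Dist(N),\qquad D_\beta=D\cap\sum_{m>0}\Dist(N)f_\beta^{(m)}.
\]

\begin{lemma}[Wall crossing]\label{cross}
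Let $\beta$ be an outer simple root of $\fb$.
\begin{enumerate}
\item The vector $\xi$ is tangent to $\cX P_\beta$ if and only if $\xi\in D(\cX)+D_\beta$.
\item If $\beta$ is critical, then $(\fa,s_\beta\fb)$ has fewer critical roots than $(\fa,\fb)$.
\item If $\beta$ is not critical and $(\fa,\cX,\fb)$ is a counterexample, then $(\fa,\cX P_\beta,s_\beta\fb)$ is a counterexample with the same critical roots.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X'\subset N'$ be the slice of $(\fa,\cX P_\beta,s_\beta\fb)$. We have $N=N'\rtimes U_{-\beta}$. Let $\pi\colon N\to N'$ be the projection. The set $(U_\fb^-\cap I_\fa)\,\pi(X)\,P_\beta$ is dense in $\cX P_\beta$, and $(U_\fb^-\cap I_\fa)\times N'\times P_\beta\to LG$ is an open immersion. Hence $\pi(X)$ is dense in $X'$. So $k[X']\to k[X]$ is injective, and $\pi_*$ maps $D(\cX)$ onto the part of $\Dist(X')$ of weight $-\delta$. The kernel of $\pi_*$ on $D$ is $D_\beta$, and $\pi_*\xi=\xi$. This proves (1).

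Crossing the wall adds one separating hyperplane, namely $\beta=0$. So it removes $\beta$ and $\delta-\beta$ from the critical roots if they are critical, and it changes nothing otherwise. In the second case $D_\beta=0$. This gives (2) and (3).
\end{proof}

\subsection{Small slices}
The first lemma is a version of the usual rank one construction of tangent vectors in Cartan directions; compare \cite{PZ}.

\begin{lemma}\label{sl2}
Let $a$ be a root, and let $\cY$ be a closed finite union of $(I_\fa,I_\fb)$-double cosets that contains $t^{a^\vee}$ and $t^{-a^\vee}$. Then $a^\vee\varpi^{-1}$ is tangent to $\cY$.
\end{lemma}
\begin{proof}
Pulling back along the root homomorphism, we may assume $G=\mathrm{SL}_2$. Let $\eta,\eta'$ be the simple roots of $\fb$, with $\eta$ outer. The element $s_\eta s_{\eta'}$ is one of the two translations, and the closure of its double coset is $\overline{I_\fa I_\fb}\,P_\eta P_{\eta'}$. If $\eta'$ is outer, the same holds with $\eta,\eta'$ exchanged. If it is not, then $P_{\eta'}\subset\overline{I_\fa I_\fb}$. In both cases $\cY$ contains $P_\eta P_{\eta'}$ and $P_{\eta'}P_\eta$. So $\Dist(\cY)$ contains $f_\eta f_{\eta'}-f_{\eta'}f_\eta=\pm a^\vee\varpi^{-1}$.
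\end{proof}

A critical root is \emph{indecomposable} if it is not a sum of two affine roots that are positive on $\fa\cup\fb$.

\begin{lemma}\label{monomial}
Let $\alpha$ and $\beta$ denote outer simple roots of $\fa$ and $\fb$, and let $\rho$ denote an indecomposable critical root. Let $(\eta_1,\dots,\eta_r)$ be a linearly independent sequence of one of the forms
\[
(\beta),\quad(\alpha,\beta),\quad(\rho,\beta),\quad(\alpha,\rho,\beta),
\]
where $G$ is simply laced in the last two cases. Put $u=s_{\eta_1}\cdots s_{\eta_r}$.
\begin{enumerate}
\item The closure $\overline{I_\fa uI_\fb}$ contains $1$, and its slice is $U_{-\eta_1}\cdots U_{-\eta_r}\cong\mathbb A^r$.
\item For a triple $(\fa,\cX,\fb)$ we have $f_{\eta_1}\cdots f_{\eta_r}\in\Dist(\cX)$ if and only if $u\in\cX$.
\end{enumerate}
\end{lemma}
\begin{proof}
We treat the last form. For the others, omit the missing factors.

Group the hyperplanes into $s_\rho$-orbits. This shows that $\ell(\fa,s_\rho\fb)-\ell(\fa,\fb)=1+2e$, where $e$ counts the pairs $\{\eta,-s_\rho\eta\}$ of distinct affine roots that are positive on $\fa\cup\fb$. In the simply laced case such a pair either has sum $\rho$ or equals $\{\rho+m,\rho-m\}$ with $m\ne0$. As $\rho$ is critical and indecomposable, $e=0$. So $\cY_0=\overline{I_\fa s_\rho I_\fb}$, which contains $U_{-\rho}$, has a slice of dimension one.

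The slice $Y$ of $\cY=P_\alpha\cY_0P_\beta$ therefore has dimension at most $r$. The product map $\prod U_{-\eta_j}\to Y$ is injective on tangent spaces and equivariant for a contracting action. So it is a closed immersion, and hence an isomorphism. In particular both parahoric factors raise the dimension, which gives $\cY=\overline{I_\fa uI_\fb}$. This proves (1) and the ``if'' part of (2).

Suppose $u\notin\cX$. Then $Y\cap\cX$ is a proper closed torus-stable subscheme of $\mathbb A^r$, and it is reduced by (S1) and \eqref{cell}. Since the weights are independent, the product of the coordinates vanishes on it. The distribution $f_{\eta_1}\cdots f_{\eta_r}$ takes the value $1$ on this product.
\end{proof}

\section{Canonical bases}
We need to apply Lemma \ref{cross} on both sides at once. For this we use a basis adapted to all the subspaces involved. The groups above are defined over $\Z$, and $D=D_\Z\otimes k$ for the lattice $D_\Z$ spanned by the PBW basis.

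We recall the following results of Kashiwara, specialized at $q=1$. Let $\mathbf U$ be the negative part of the enveloping algebra of an affine Kac--Moody algebra over $\Q$. Let $V(\Lambda)$ be the integrable module of highest weight $\Lambda$, with extremal vectors $e_{w\Lambda}$ and Demazure submodules $V_w(\Lambda)$. Both $\mathbf U$ and $V(\Lambda)$ have canonical bases.
\begin{enumerate}
\item[(K1)] The canonical basis of $\mathbf U$ is a basis of the divided power $\Z$-form. For a Chevalley generator $f$, a subset of it spans $f\mathbf U$ \cite{Kas91}.
\item[(K2)] A subset of the canonical basis of $V(\Lambda)$ spans $V_w(\Lambda)$ \cite{Kas93}.
\item[(K3)] The map $\mathbf U\to V(\Lambda)$, $P\mapsto Pe_{v\Lambda}$, sends each basis element to a basis element or to zero. It is injective on the basis elements that it does not kill. See \cite[Proposition 8.2.2]{Kas94} and \cite[Section 2]{Kas05}.
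\end{enumerate}

\begin{proposition}\label{basis}
Fix $\fa$ and $\fb$. There is a basis $\mathbf B$ of $D_\Z$ with the following properties.
\begin{enumerate}
\item Over $k$ and over $\Q$, each of the subspaces $D(\cX)$, ${}_\alpha D$, $D_\beta$ is spanned by a subset of $\mathbf B$. The subset is the same for both fields.
\item If $\eta$ is simple for $\fa$ and $-\eta$ is simple for $\fb$, then $D_\Q\cap[f_\eta,\Dist(N)_\Q]$ is spanned by a subset of $\mathbf B$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume $\fa=\fa_0$, $\fb=v\fa_0$ and $\cX=\cX_{v,w}$. In weight $-\delta$, the lattice $\Dist(U_\fa^-)_\Z$ is the divided power form of $\mathbf U$; see \cite{Gar}. Indeed, it is spanned by products of elements $f_\eta^{(m)}$, since $\eta^\vee\varpi^{-1}=\pm[f_\eta,f_{\delta-\eta}]$. We have $U_\fa^-=N\times(U_\fa^-\cap I_\fb)$. So $D_\Z$ is the quotient of this lattice by its intersection $K_\fb$ with the left ideal generated by the augmentation ideal of $\Dist(U_\fa^-\cap I_\fb)$.

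The subspaces in (1) are base changes of saturated sublattices of $D_\Z$. For ${}_\alpha D$ and $D_\beta$ this follows from the PBW theorem. For $D(\cX)$ it follows from (S2) and \eqref{cell}, which show that $X$ is the fiber of a flat torus-stable subscheme of $N_\Z$. So it suffices to work over $\Q$.

For $\Lambda$ regular dominant, $\Fl_G$ embeds in $\mathbb P(V(\Lambda))$. The linear span of $S_w$ is $V_w(\Lambda)$, and linear forms give all sections of $\mathcal O(1)$ on each Schubert variety \cite[Chapter VIII]{Kum}. Replace $\Lambda$ by a large multiple. Then every function of weight $\delta$ on $N$ that vanishes on $X$ has the form $g\mapsto\varphi(ge_{v\Lambda})$, with $\varphi$ vanishing on $V_w(\Lambda)$. So for $P\in\mathbf U$ of weight $-\delta$,
\[
(P\bmod K_\fb)\in D(\cX)\iff Pe_{v\Lambda}\in V_w(\Lambda).
\]
Taking $w=v$ shows that $K_\fb\otimes\Q$ is the kernel of $P\mapsto Pe_{v\Lambda}$ in weight $-\delta$. By (K3), $K_\fb$ is spanned by canonical basis elements. Let $\mathbf B$ consist of the images of the remaining ones.

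The assertion for $D(\cX)$ now follows from (K2) and (K3). The one for $D_\beta$ follows from $D_\beta=K_{s_\beta\fb}/K_\fb$. Finally, ${}_\alpha D$ and the space in (2) are the images of $f_\alpha\mathbf U$ and $f_\eta\mathbf U$ in weight $-\delta$, the latter because $U_{-\eta}$ lies in $I_\fb$ and normalizes $N$. So (K1) applies to them.
\end{proof}

\begin{corollary}\label{twosided}
Let $\alpha$ and $\beta$ be outer simple roots of $\fa$ and $\fb$. Suppose that $\xi$ is tangent to $P_\alpha\cX$ and to $\cX P_\beta$. Then every element of $\mathbf B$ that occurs in $\xi$ lies in $D(\cX)$ or in ${}_\alpha D\cap D_\beta$.
\end{corollary}
\begin{proof}
Combine Lemma \ref{cross}(1), its mirror image and Proposition \ref{basis}(1).
\end{proof}

\section{A Levi lemma}
Given $(\fa,\fb)$, let $M\supset T$ be the Levi subgroup whose roots $\Phi_M$ are the roots in the real span of the gradients of the critical roots. It is unrelated to $M_{v,w}$. The affine roots with gradient in $\Phi_M$ divide $\mathscr A$ into $M$-alcoves. Let $\fa_M$ and $\fb_M$ be those containing $\fa$ and $\fb$. Their simple roots and outer simple roots are defined as before.

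Let $\Psi$ be the set of gradients outside $\Phi_M$ of affine roots that are negative on $\fa$ and positive on $\fb$. Every root outside $\Phi_M$ lies in exactly one of $\Psi$ and $-\Psi$.

\begin{lemma}\label{move}
\leavevmode
\begin{enumerate}
\item There is $\nu\in\mathscr A$ on which $\Phi_M$ vanishes and $\Psi$ is positive.
\item Let $(\fa,\cX,\fb)$ be a counterexample, and let $\Sigma$ be a set of simple roots of $\fb_M$ with linearly independent gradients. Then there is a counterexample $(\fa,\cX',\fb')$ with the same critical roots, such that $\fb'\subset\fb_M$ and all elements of $\Sigma$ are simple for $\fb'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\eta$ be negative on $\fa$ and positive on $\fb$, with $\bar\eta\in\Psi$. Let $\kappa$ be critical. Then $\eta+\kappa<1$ on $\fa$ and $\eta+\kappa>0$ on $\fb$. So $\bar\eta+\bar\kappa\notin-\Psi$, and if $\bar\eta+\bar\kappa$ is a root then it lies in $\Psi$. The same applies to $\delta-\kappa$. As root strings are unbroken, $\Psi$ is stable under the group generated by the reflections $s_{\bar\kappa}$. Take a vector from a point of $\fa$ to a point of $\fb$, and let $\nu$ be its average over this group.

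(2) Choose a general point of the face of $\overline{\fb_M}$ cut out by $\Sigma$, far out in the direction $\nu$. Only hyperplanes of $M$ pass through this point. So it lies in the closure of a unique alcove $\fb'\subset\fb_M$, and the elements of $\Sigma$ are simple for $\fb'$. By (1), every hyperplane separating $\fa$ from $\fb$ also separates $\fa$ from $\fb'$. Hence each step of a minimal gallery from $\fb$ to $\fb'$ crosses an outer simple root. The gradient of this root is not in $\Phi_M$, so Lemma \ref{cross}(3) applies.
\end{proof}

\begin{lemma}\label{generic}
Every counterexample has a critical root.
\end{lemma}
\begin{proof}
Suppose there is none. Then $\Psi$ is a positive system. Choose $y\in X_*(T)$ deep in its chamber. Let $\fb_1$ and $\fb_2$ be the alcoves containing $y-\epsilon\nu$ and $y+\epsilon\nu$ for small $\epsilon>0$. Minimal galleries joining $\fa,\fb,\fb_1,\fb_2$ in this order cross every hyperplane in the $\Psi$-positive direction. So Lemma \ref{cross}(3) lets us move $\fb$ to $\fb_1$ and then to $\fb_2$. The second move multiplies $\cX$ by the whole parahoric subgroup of $y$.

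Do the same on the other side and conjugate by an element of $W$. We obtain a counterexample with
\[
\cX=\overline{L^+G\,t^\mu\,L^+G}\;t^{-\lambda},
\]
where $\lambda\le\mu$ are dominant and all $\lambda\pm a_i^\vee$ are dominant. The pole order of $\Delta_{-\omega_i}$ on $\cX$ is at most $\lan\omega_i,\mu-\lambda\ran$. For $i\in\supp z$ this number is therefore positive. So $\lambda\pm a_i^\vee\le\mu$, that is, $t^{\pm a_i^\vee}\in\cX$. By Lemma \ref{sl2}, $\xi$ is tangent to $\cX$, a contradiction.
\end{proof}

We call a counterexample \emph{minimal} if it satisfies two conditions. First, its number of critical roots is as small as possible. Second, among the counterexamples with the same critical roots, the number of hyperplanes of $M$ separating $\fa$ from $\fb$ is as large as possible. The inequalities $0<\eta<1$ for critical $\eta$ bound all roots of $M$. So if there is a counterexample, there is a minimal one. Minimality is preserved by inversion and by Lemma \ref{move}(2). Lemma \ref{cross}(2) shows that in a minimal counterexample
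\begin{equation}\label{induction}
\xi\text{ is tangent to }\cX P_\beta\text{ for every critical simple root }\beta\text{ of }\fb,
\end{equation}
and likewise on the left.

\begin{proposition}[Levi lemma]\label{levi}
In a minimal counterexample, $\Phi_M$ is irreducible of rank at least two. The alcove $\fa_M$ has exactly one outer simple root $\alpha$, and $\fb_M$ has exactly one outer simple root $\beta$. Both are critical.
\end{proposition}
\begin{proof}
Let $\beta$ be an outer simple root of $\fb_M$. By Lemma \ref{move} we may assume that it is simple for $\fb$. If it were not critical, Lemma \ref{cross}(3) would contradict the second condition of minimality. So $\beta$ is critical.

We have $\Phi_M\ne\emptyset$ by Lemma \ref{generic}. Suppose that $\Phi_M$ has rank one. Then $\fa_M=\fb_M$, and the critical roots are its two simple roots $\beta$ and $\delta-\beta$. We may assume that $\beta$ is simple for both $\fa$ and $\fb$. The lines ${}_\beta D=kf_\beta f_{\delta-\beta}$ and $D_\beta=kf_{\delta-\beta}f_\beta$ are distinct, because $\beta^\vee\ne0$ in $\ft$. Now \eqref{induction} and Corollary \ref{twosided} give $\xi\in D(\cX)$, a contradiction.

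Each irreducible component of $\Phi_M$ contributes at least one outer simple root of $\fb_M$, since a positive combination of its simple roots equals $\delta$. Suppose that there are two or more in total. As the rank is at least two, we can choose two of them with independent gradients. By Lemma \ref{move} we may assume that both are simple for $\fb$. Then \eqref{induction} and Lemma \ref{deodhar} show that $\xi$ is tangent to $\cX$, a contradiction. The same arguments apply to $\fa_M$.
\end{proof}

\section{The criterion}\label{s:criterion}
We now prove Proposition \ref{tangent}, and with it Theorem \ref{main}, by excluding minimal counterexamples. Dynkin diagrams are numbered as in \cite{Bou}.

\subsection{Strategy of proof}
Let $(\fa,\cX,\fb)$ be a minimal counterexample, with $\alpha,\beta$ as in Proposition \ref{levi}. By Lemma \ref{move} we may assume that $\alpha$ is simple for $\fa$ and $\beta$ is simple for $\fb$.

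Let $\alpha_j$ be the simple roots of $\fa_M$, and write $\delta=\sum m_j\alpha_j$. We call $m_j$ the \emph{mark} of $\alpha_j$. Let $m$ be the mark of $\alpha$. We regard $M$-alcoves as simplices in the quotient of $\mathscr A$ by the annihilator of $\Phi_M$, and we let $x$ be the vertex of $\fa_M$ opposite to the wall of $\alpha$. Define $m'$ and $y$ in the same way from $\fb_M$ and $\beta$.

\begin{lemma}\label{marks}
\leavevmode
\begin{enumerate}
\item Every partition has at most $\min(m,m')$ parts. In particular $m,m'\ge2$.
\item If $m=m'$ and $\alpha$ occurs in a partition with $m$ parts, then $x=y$.
\item We have $\alpha\ne\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
A critical root $\eta$ is a non-negative integral combination of the $\alpha_j$. All $\alpha_j\ne\alpha$ are negative on $\fb$, so $\alpha$ occurs and $\eta(x)\ge1/m$. Likewise $\eta(y)\ge1/m'$. Since $\{\alpha,\delta-\alpha\}$ is a partition, (1) follows.

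In (2) we get $\alpha(y)=1/m$. Then $\sum m_j\alpha_j(y)=1$ forces $\alpha_j(y)=0$ for all $\alpha_j\ne\alpha$, so $x=y$.

If $\alpha=\beta$, the inequalities above give $m=m'$ and $\alpha(y)=1/m$, so again $x=y$. Let $\kappa$ be a neighbour of $\alpha$ in the affine Dynkin diagram. It vanishes at $y$ and is negative on $\fb$. So the root $\beta+\kappa$ has coefficients of both signs in the simple roots of $\fb_M$, which is impossible.
\end{proof}

Put $E={}_\alpha D\cap D_\beta$, and order the critical roots with $\alpha$ first and $\beta$ last. Then $E$ is spanned by the monomials of the partitions that contain both $\alpha$ and $\beta$. By \eqref{induction} and Corollary \ref{twosided},
\begin{equation}\label{key}
\xi\in D(\cX)+E,\quad\text{and some element of }\mathbf B\cap E\text{ occurs in }\xi.
\end{equation}
In particular such a partition exists. By Lemma \ref{marks}(1), $M$ is not of type $A$. As $G$ is not of type $E_8$, $F_4$ or $G_2$, all marks are at most $4$. Marks greater than $2$ occur only for $E_6$ and $E_7$, and the mark $4$ occurs only at node $4$ of $E_7$. We distinguish three cases:
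\begin{enumerate}
\item[(a)] $M$ is of type $B$ or $C$, and $\alpha$ is short;
\item[(b)] $M$ is of type $E_7$, and either $\alpha$ and $\beta$ both correspond to node $2$, or they occur together in a partition with four parts;
\item[(c)] all other cases.
\end{enumerate}
In (a) and (b) we contradict the second half of \eqref{key}. In (c) we deduce from the first half that $E\subset D(\cX)$.

\subsection{Short roots in types $B$ and $C$}
In case (a) we have $m=m'=2$. Hence $\alpha+\beta=\delta$ and $x=y$, and $E$ is spanned by $F=f_\alpha f_\beta$. The element $s_\alpha s_\beta$ is the translation by $\pm\alpha^\vee$.

Let $x'\in\mathscr A$ be the vertex of $\fa$ opposite to the wall of $\alpha$. The marks of $G$ are at most $2$, so $\alpha(x')\ge1/2$. This forces $x'$ to lie over $x$. In the same way $\fb$ has a vertex $y'$ over $y$. So $\Phi_M$ vanishes on $\lambda=y'-x'$.

We claim that there are a $W_0$-invariant norm on $\mathscr A$ and a set $R$ of coroots, whose span in $\ft$ contains $z$, such that
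\begin{equation}\label{norm}
\|\lambda\pm a^\vee\|<\|\lambda+\alpha^\vee\|=\|\lambda-\alpha^\vee\|\qquad(a^\vee\in R).
\end{equation}
Use the standard coordinates for $G$, numbered so that $M$ occupies the first $r\ge2$ of them. These coordinates of $\lambda$ vanish. In type $C$ we may take $\alpha^\vee=\pm e_1\pm e_2$. We use the $\ell^1$-norm and $R=\{e_1,\dots,e_n\}$, which is a basis of $X_*(T)$. In type $B$ we may take $\alpha^\vee=\pm2e_1$, and $z$ is a multiple of the class of $2e_1$. We use the Euclidean norm and $R=\{e_1+e_2,e_1-e_2\}$. This proves the claim.

Let $\cY$ be the union of the double cosets $I_\fa uI_\fb$ with $\|uy'-x'\|<\|\lambda+\alpha^\vee\|$. Reflecting $u\fb$ in a hyperplane that separates it from $\fa$ replaces $uy'-x'$ by a convex combination of two of its $W_0$-conjugates. Hence $\cY$ is closed. By \eqref{norm} and Lemma \ref{sl2}, $\xi$ is tangent to $\cY$. So $\xi$ lies in the sum of the spaces $D(\cY')$, taken over the triples $(\fa,\cY',\fb)$ with $\cY'\subset\cY$.

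On the other hand $s_\alpha s_\beta\notin\cY$. By Lemma \ref{monomial}, none of these spaces contains $F$. Each of them is spanned by a subset of $\mathbf B$. So the element of $\mathbf B$ that spans $E$ does not occur in $\xi$, contradicting \eqref{key}.

\subsection{Two vertices in type $E_7$}
In case (b) we have $M=G$ and $p=2$, and $z$ is a multiple of $\alpha_2^\vee+\alpha_5^\vee+\alpha_7^\vee$. Lemma \ref{marks} gives $x=y$. So $\fb$ is the alcove opposite to $\fa$ at $x$, and $-\alpha_j$ is simple for $\fb$ whenever $\alpha_j\ne\alpha$.

We work over $\Q$. For $\alpha_j\ne\alpha$, the corresponding subalgebra $\mathfrak s_j\cong\mathfrak{sl}_2$ acts locally finitely on $\Dist(N)_\Q$ by the adjoint action. Consider the property
\begin{equation}\label{invariants}
\text{every non-zero element of }E_\Q\text{ has non-zero projection to the }\mathfrak s_j\text{-invariants.}
\end{equation}
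If it holds, then $E_\Q$ meets $[f_{\alpha_j},\Dist(N)_\Q]$ trivially. The latter space contains $\alpha_j^\vee\varpi^{-1}=\pm[f_{\alpha_j},f_{\delta-\alpha_j}]$. So by Proposition \ref{basis}, no element of $\mathbf B\cap E$ occurs in $\alpha_j^\vee\varpi^{-1}\in D_\Z$.

Let $\mathfrak g_1$ be the span of the $f_\eta$ with $\eta(x)=1/m$. It is an irreducible module over the algebra generated by the $\mathfrak s_j$. Its highest weight vector is $f_\alpha$ and its lowest weight vector is $f_\beta$.

\smallskip
\emph{Node $2$.} The algebra is $\mathfrak{sl}_8$, the module is $\bigwedge^4\Q^8$, and $E_\Q=\Q f_\alpha f_\beta$. For $j\ne2,4$ the element $f_\alpha f_\beta$ is $\mathfrak s_j$-invariant. For $j=4$, the vectors $f_\alpha$ and $f_\beta$ have opposite weights and generate two independent standard modules. The tensor product of these modules embeds in $\Dist(N)_\Q$. So \eqref{invariants} holds for all $j\ne2$. The coroots $\alpha_j^\vee$ with $j\ne2$ span $X_*(T)_\Q$. Hence the element of $\mathbf B\cap E$ occurs in no element of $X_*(T)\varpi^{-1}$. This contradicts \eqref{key}.

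\smallskip
\emph{Node $4$.} The algebra is $\mathfrak{sl}_4\oplus\mathfrak{sl}_4\oplus\mathfrak{sl}_2$, with nodes $\{3,1,0\}$, $\{5,6,7\}$ and $\{2\}$. The module is $\Q^4\otimes\Q^4\otimes\Q^2$. Label its weight vectors by three indices, so that $f_\alpha$ is $(1,1,1)$ and $f_\beta$ is $(4,4,2)$. Then $\mathfrak s_5$ links the values $1,2$ of the second index, $\mathfrak s_7$ links the values $3,4$, and $\mathfrak s_2$ acts on the third index.

An element of $E_\Q$ has the form $f_\alpha Pf_\beta$. Here $P$ is a combination of products $f_\eta f_{\eta'}$, in either order, of vectors of $\mathfrak g_1$ with $\eta+\eta'=\delta-\alpha-\beta$. For weight reasons, the first indices of $\eta,\eta'$ form the set $\{2,3\}$, their second indices form the set $\{2,3\}$, and their third indices differ. Let $\fn_i\subset\mathfrak g_1$ be the span of the vectors with first index $i$. The multiplication map
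\[
\fn_1\otimes(\fn_2\fn_3+\fn_3\fn_2)\otimes\fn_4\longrightarrow\Dist(N)_\Q
\]
is injective by the PBW theorem, and it is equivariant for $\mathfrak s_2$, $\mathfrak s_5$ and $\mathfrak s_7$.

Let $P\ne0$. Under $\mathfrak s_5$ the vector $f_\beta$ is invariant, while $f_\alpha$ and $P$ generate standard modules and have opposite weights. So $f_\alpha\otimes P\otimes f_\beta$ has a non-zero invariant component. The same holds for $\mathfrak s_7$, with $f_\alpha$ and $f_\beta$ exchanged. Under $\mathfrak s_2$ the vector $P$ has weight zero and lies in a sum of trivial and adjoint modules. The vector $f_\alpha\otimes f_\beta$ has weight zero, and its components in the trivial and the adjoint module are both non-zero. So again the invariant component is non-zero.

Thus \eqref{invariants} holds for $j=2,5,7$, and no element of $\mathbf B\cap E$ occurs in $\xi$. This contradicts \eqref{key}.

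\subsection{The remaining cases}
In case (c) the root $\alpha$ is long, all roots of a simply laced system being called long. After inverting the triple if necessary, we may assume that $\alpha$ is not node $2$ of $E_7$. There is exactly one partition containing $\alpha$ and $\beta$. It is $\{\alpha,\beta\}$ or $\{\alpha,\rho,\beta\}$. In the second case $\rho$ is indecomposable, $G$ is simply laced, and $\alpha,\rho,\beta$ form a simple system of affine type $A_2$. Accordingly we put
\[
(F',u)=(f_\beta,\ s_\beta)\qquad\text{or}\qquad(F',u)=(f_\rho f_\beta,\ s_\rho s_\beta).
\]
Then $E$ is spanned by $f_\alpha F'$. In the first case, all references to $\rho$ below are to be ignored.

\smallskip
\emph{Step 1: two neighbours of $\alpha$.}
For a neighbour $\kappa$ of $\alpha$ in the affine Dynkin diagram of $M$, write $s_\kappa\alpha=\alpha+n_\kappa\kappa$. There are two neighbours $\kappa,\kappa'$ whose marks are at least $(m-1)n_\kappa$ and $(m-1)n_{\kappa'}$, respectively. Indeed, if $m=2$, then $\alpha$ is not an end of the diagram and any two neighbours will do: $n_\kappa=2$ occurs only for the short node of type $B$, which has mark $2$. A node of mark $3$ has two neighbours of mark at least $2$. The node of mark $4$ has two neighbours of mark $3$.

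The roots $\kappa,\kappa'$ are orthogonal, and $\alpha,\kappa,\kappa'$ have independent gradients. By Lemma \ref{move} we may assume that all three are simple for $\fa$. By \eqref{induction} and Lemma \ref{deodhar}, $\xi$ is not tangent to $P_\kappa\cX$. So $(\fa,P_\kappa\cX,\fb)$ is again a minimal counterexample. Repeating this with $\kappa'$, we may assume
\[
P_\kappa\cX=P_{\kappa'}\cX=\cX.
\]

Put $\theta=s_\kappa s_{\kappa'}\alpha=\alpha+n_\kappa\kappa+n_{\kappa'}\kappa'$. All $\alpha_j\ne\alpha$ are negative on $\fb$, so on $\fb$ we have
\[
1=\sum m_j\alpha_j\le\alpha+(m-1)\theta .
\]
As $\alpha<1$ on $\fb$, the root $\theta$ is positive on $\fb$. Hence so are $s_\kappa\alpha$ and $s_{\kappa'}\alpha$.

\smallskip
\emph{Step 2: the position of $\rho$ and $\beta$.}
Neither $\beta+\kappa$ nor $\rho+\kappa$ is a root. If $\beta=\delta-\alpha$, this holds because $\alpha-\kappa$ is not a root. Otherwise $\lan\bar\rho,\kappa^\vee\ran+\lan\bar\beta,\kappa^\vee\ran=1$. Both terms are at most $1$, since $\bar\kappa$ is not the gradient of a critical root. So both are non-negative, which gives the assertion. The same holds for $\kappa'$.

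It follows that $U_{-\kappa}$ and $U_{-\kappa'}$ centralize $F'$. It also follows that $\rho$ remains critical and indecomposable when $\fa$ is replaced by $s_\kappa\fa$, $s_{\kappa'}\fa$ or $s_\kappa s_{\kappa'}\fa$, because only $-\kappa$ and $-\kappa'$ can become positive on both alcoves. The root $\beta$ remains outer.

The affine roots in the span of $\rho$ and $\beta$ that are positive on $\fb$ are $\rho$, $\beta$ and $\rho+\beta$. They pair negatively with $\alpha^\vee$, whereas $s_\kappa\alpha$ pairs to $2-n_\kappa\ge0$. So $s_\kappa\alpha,\rho,\beta$ are linearly independent, and likewise for $\kappa'$. Finally $\theta\notin\{\rho,\beta\}$. Indeed, $\theta$ pairs with $\alpha^\vee$ to $0$ in the simply laced case. In type $B$ it pairs to at least $-1$, while $\beta$ pairs to $-2$.

\smallskip
\emph{Step 3: invariance of $\xi$.}
By \eqref{key} we have $\xi-cf_\alpha F'\in\Dist(\cX)$ for some $c\in k$, and $c\ne0$ because $\xi$ is not tangent to $\cX$. The group $U_{-\kappa}$ lies in $P_\kappa\cap I_\fb$, so conjugation by it preserves $\cX$. Conjugation by $x_{-\kappa}(\tau)$ fixes $\xi$ and $F'$. It sends $f_\alpha$ to a polynomial in $\tau$ with leading term $\pm\tau^{n_\kappa}f_{s_\kappa\alpha}$. Comparing coefficients gives
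\[
f_{s_\kappa\alpha}F'\in\Dist(\cX).
\]
Lemma \ref{monomial}(2), applied to $(s_\kappa\fa,\cX,\fb)$, yields $s_\kappa s_\alpha s_\kappa u\in\cX$. Since $\cX$ is $P_\kappa$-stable, and by symmetry in $\kappa,\kappa'$, we obtain
\begin{equation}\label{two}
s_\alpha s_\kappa u\in\cX\qquad\text{and}\qquad s_\alpha s_{\kappa'}u\in\cX.
\end{equation}

\smallskip
\emph{Step 4: a parabolic coset.}
The roots $\theta,-\kappa,-\kappa'$ are simple for $\fa'=s_\kappa s_{\kappa'}\fa$ and positive on $\fb$. We claim that they are positive on $u\fb$. If one of them, say $\eta$, were negative on $u\fb$, then $\overline{I_{\fa'}uI_\fb}$ would be stable under $P_\eta$ on the left. Its slice would then contain $U_{-\eta}$. By Lemma \ref{monomial}(1) this forces $\eta\in\{\rho,\beta\}$. But $\theta\notin\{\rho,\beta\}$ by Step 2, and $-\kappa,-\kappa'$ are negative on $\fa$. This proves the claim.

Put $u_0=s_\kappa s_{\kappa'}u$ and $W'=\lan s_\alpha,s_\kappa,s_{\kappa'}\ran$. By the claim, $\alpha,\kappa,\kappa'$ are positive on $u_0\fb$. So $u_0\fb$ is the alcove closest to $\fa$ in its $W'$-orbit. In any Coxeter group, a non-empty intersection of a lower Bruhat interval with a coset of a standard parabolic subgroup has a greatest element \cite{OR,Mar}. Hence
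\[
\{\sigma\in W':\sigma u_0\in\cX\}=\{\sigma\in W':\sigma\le\sigma_0\}
\]
for some $\sigma_0\in W'$. By \eqref{two} this set contains $s_\alpha s_{\kappa'}$ and $s_\alpha s_\kappa$. So in a reduced word for $\sigma_0$, both $s_\kappa$ and $s_{\kappa'}$ occur after the first $s_\alpha$. As they commute, $s_\alpha s_\kappa s_{\kappa'}\le\sigma_0$. Therefore $s_\alpha u\in\cX$.

Lemma \ref{monomial}(2) now gives $f_\alpha F'\in D(\cX)$. So $\xi\in D(\cX)$ by \eqref{key}, a contradiction. Thus there are no counterexamples, which proves Proposition \ref{tangent} and Theorem \ref{main}.\qed

\end{document}
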